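# On the dividend-penalty problem for a Lévy risk process: a short proof by Riesz measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avram, Palmowski and Pistorius studied optimal dividends for a spectrally negative Lévy risk process, with a penalty at ruin and a fixed cost per payment. They identified the value function as the smallest stochastic supersolution and the unique stochastic solution of the HJB equation, attained by a multi-band strategy. A short proof is given here for the same processes, penalties and costs. It rests on writing the smallest supersolution as a Gerber–Shiu function minus the convolution of the scale function with a positive measure, and on one estimate for that measure. The criterion for optimality of a single band follows as a corollary. Examples show that the original assertions on uniqueness and attainment need corrections, which are supplied.

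## 1. Optimal dividends in Lévy risk models

Let the surplus of an insurance company be a spectrally negative Lévy process $X$ with finite mean and nonmonotone paths, started at $x$ under $\mathbb P_x$. Its Laplace exponent is

$$\psi(\theta)=\tfrac{\sigma^2}{2}\theta^2+\eta\theta+\int_{(0,\infty)}(e^{-\theta z}-1+\theta z)\,\nu(dz).$$

The *Cramér–Lundberg case* is that in which $\sigma=0$ and $\nu$ is finite. The premium rate is then denoted by $p$.

*Barriers and bands.* De Finetti [10] proposed to maximize the expected discounted dividends paid until ruin. In the Cramér–Lundberg case a band strategy is optimal; see Gerber [11] and Azcue and Muler [3]. For general $X$, conditions under which one barrier suffices were found by Avram et al. [1], Loeffen [14], and Loeffen and Renaud [15].

*Stochastic solutions.* The problem with a general penalty and a fixed cost $K\ge0$ was treated by Avram et al. [2], whose proof appears to be the only one in this generality. It uses dynamic programming, a shifting lemma, a pasting lemma for supermartingales, and a recursion over auxiliary problems of mixed stopping and control. None of these is needed below. In particular, the bands are read off from the value function, and the recursion of [2, Section 11.1] is neither used nor verified.

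*Two corrections.* Uniqueness fails under the regularity condition of [2, Theorem 12.1], so that condition is replaced by Definition 2.3. A similar failure is familiar for viscosity solutions; see Azcue and Muler [4]. Also, contrary to [2, Theorem 11.3], an optimal strategy need not exist in one degenerate case. Counterexamples are given in Section 9.

*Method and related work.* The smallest supersolution is $F+cW-W*\mu$, where $W$ is the scale function, $F$ is a Gerber–Shiu function and $\mu\ge0$. For $K>0$, minimality forces $\mu$ onto the set where dividends are paid. Comparison with a translate then bounds the density of $\mu$ in terms of the size of the payment, uniformly in $K$. This bound supplies the regularity needed at $K=0$.

Several ingredients have precedents. Starting from the infimum of supersolutions is the stochastic Perron method of Bayraktar and Sîrbu [5]. The closest treatments of impulse control are Christensen [8] and Belak et al. [6], and Proposition 5.2 uses their strategy. They assume semicontinuity or a comparison principle, whereas continuity is proved here. Riesz measures were used for optimal stopping by Mordecki and Salminen [17], and vanishing fixed costs by Menaldi and Robin [16]. The comparison with a translate is due to Guo and Wu [12] and Davis et al. [9], who applied it to uniformly elliptic problems at a fixed positive cost.

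*Contents.* The theorem is stated in Section 2. Sections 3 and 4 construct the smallest supersolution, and Sections 5 and 6 identify it with the value function. Uniqueness is proved in Section 7. Section 8 concerns single bands and Section 9 contains the examples.

## 2. The control problem and the main result

Fix $q>0$ and $K\ge0$. Put $\mathcal L=\Gamma-q$, where $\Gamma$ is the generator of $X$, and let $\Phi>0$ solve $\psi(\Phi)=q$. As in [2], the *penalty* $w:(-\infty,0]\to(-\infty,0]$ is nondecreasing and right-continuous, has a finite left derivative at $0$, and satisfies $\int_{(1,\infty)}|w(-z)|\,\nu(dz)<\infty$.

A *strategy* $\pi$ is an adapted, nondecreasing, right-continuous process $D$ with $D_{0-}=0$ and $\Delta D_t\le(X_t-D_{t-})^+$. If $K>0$, then $D$ is a step function, with $N_t$ jumps in $[0,t]$. In the Cramér–Lundberg case its continuous part satisfies $dD^c\le p\,dt$. With $U=X-D$ and $\tau=\inf\{t:U_t<0\}$, set

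$$v_\pi(x)=\mathbb E_x\Big[\int_{[0,\tau]}e^{-qt}(dD_t-K\,dN_t)+e^{-q\tau}w(U_\tau)\Big],\qquad v_*=\sup_\pi v_\pi .$$

These functions are extended by $w$ to $(-\infty,0)$.

**Remark 2.1.** Three conventions have been made explicit. For $K>0$ every payment is charged, as the HJB equation requires. A payment that empties the reserves is counted, as in [2, Remark 9.4]. The rate bound of [2, (1.7)], which serves to exclude voluntary ruin, is imposed only in the Cramér–Lundberg case, since otherwise it does not exclude it. Imposing it more widely would not change $v_*$, which is shown below to be a supremum over step functions.

Write $\overline X_t=\sup_{s\le t}X_s$. For $t\le\tau$ one has $D_t\le\overline X_t$ and $\Delta X_t\le U_t\le\overline X_t$. Discounted dividends, reserves and penalties are therefore dominated by the integrable variable

$$\int_0^\infty qe^{-qt}\overline X_t\,dt+\sup_t e^{-qt}|w(\Delta X_t)|. \tag{2.1}$$

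This bound and the exponential moments of $\overline X_t$ justify the uses of dominated convergence below.

The HJB equation is $\max\{\mathcal Lg,\,1-\mathtt d_g\}=0$ on $(0,\infty)$, where

$$\mathtt d_g(x)=\inf_{0<y<x}\frac{g(x)-g(x-y)+K}{y}.$$

Put $\mathcal C_g=\{x>0:\mathtt d_g(x)>1\}$. For a closed interval $I$, put $T_I=\inf\{t:X_t\notin I\}$ and $M^{g,I}_t=e^{-q(t\wedge T_I)}g(X_{t\wedge T_I})$.

**Definition 2.2** ([2, Definition 4.1]). Let $g$ be càdlàg, of linear growth on $\mathbb R_+=[0,\infty)$, and equal to $w$ on $(-\infty,0)$, and also at $0$ if $X$ has unbounded variation. It is a *stochastic supersolution* if $M^{g,\mathbb R_+}$ is a supermartingale and $\mathtt d_g\ge1$, that is,

$$g(x)-g(y)\ge x-y-K,\qquad 0\le y\le x. \tag{2.2}$$

It is a *stochastic solution* if, in addition, $M^{g,I}$ is a submartingale for every closed interval $I\subset\mathcal C_g$.

Uniform integrability is automatic by (2.1). The set of stochastic supersolutions is denoted by $\mathcal G$.

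**Definition 2.3.** Call $g$ *tight at* $x$ if for every $\epsilon>0$ there is a compact interval $I\subset\mathbb R_+$ with $\mathbb P_x(T_I>0)=1$ and

$$g(x)-\mathbb E_x[e^{-qT_I}g(X_{T_I})]\le\epsilon\,\mathbb E_x[1-e^{-qT_I}].$$

A stochastic solution $g$ is *regular* if it is continuous on $\mathbb R_+$ and, when $K=0$, it is tight at every point of $\mathcal C_g$ and either is tight at $0$ or satisfies $g(0)=\gamma$. Here

$$\gamma=\frac{p+\int w(-z)\,\nu(dz)}{q+\nu(0,\infty)}\ \text{ in the Cramér–Lundberg case},\qquad \gamma=w(0)\ \text{ otherwise}.$$

The constant $\gamma$ is the value at $0$ of paying out everything. Tightness expresses $\mathcal Lg(x)\ge0$ in Dynkin's sense. For a stochastic solution it is automatic in the interior of $\mathcal C_g$, so it is a boundary condition.

**Definition 2.4.** A *multi-band strategy* is one of the following.

- For $K>0$: whenever $U$ is at a point $x$ of a closed set $S\subset(0,\infty)$, pay down to a level $y(x)\notin S$, where $y$ is constant on each component of $S$. The bands are the components of $\mathbb R_+\setminus S$.
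- For $K=0$: pay the least amount that keeps $U$ in $B\cup(-\infty,0)$, where $B\subset\mathbb R_+$ is closed and contains $0$ (see Lemma 6.4). The bands are the components of $B$.

**Theorem 2.5.**

(i) *The value function $v_*$ is the smallest stochastic supersolution.*

(ii) *It is the unique regular stochastic solution.*

(iii) *A multi-band strategy is optimal, except possibly when all of the following hold: $K=0$, $X$ is of Cramér–Lundberg type, $\nu$ has an atom, and $v_*(0)<w(0)$. On intervals outside the bands $v_*$ has slope one. If $(a,b)$ is a bounded interval in a band, then for some constant $C$,*

$$v_*(x)=\mathbb E_x\big[e^{-qT_{[a,\infty)}}v_*(X_{T_{[a,\infty)}})\big]+C\,W(x-a),\qquad a\le x\le b. \tag{2.3}$$

## 3. Gerber–Shiu functions and Riesz measures

The scale function $W$ vanishes on $(-\infty,0)$ and has Laplace transform $\widehat W(\theta)=1/(\psi(\theta)-q)$ for $\theta>\Phi$. The following standard facts are used; see Kuznetsov et al. [13].

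- On $\mathbb R_+$, $W$ is strictly increasing and locally absolutely continuous, and $e^{-\Phi x}W(x)$ is nondecreasing and bounded. Moreover, $W(0)=0$ exactly when $X$ has unbounded variation.
- The right derivative $W'$ is locally bounded and right-continuous on $(0,\infty)$, and is continuous under unbounded variation. The limit $W'(0+)$ exists in $(0,\infty]$, and is infinite if $\sigma=0$ and $\nu$ is infinite.
- For $a\le x\le b$, $\mathbb E_x[e^{-qT_{[a,b]}};X_{T_{[a,b]}}=b]=W(x-a)/W(b-a)$.
- Under bounded variation, almost surely $X_t>X_0$ for all small $t>0$.

Put $\tilde w(x)=w(x\wedge0)$ and

$$f(x)=\mathbf 1_{\{x>0\}}\Big(qw(0)+\int[w(0)-\tilde w(x-z)]\,\nu(dz)\Big),\qquad F=\tilde w+W*f.$$

By the assumptions on $w$, the function $f$ is nonincreasing and right-continuous on $(0,\infty)$ and integrable near $0$. It is bounded under bounded variation. Up to a multiple of $W$, $F$ is the Gerber–Shiu function of [2, 7].

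Let $\mathcal R$ be the set of functions

$$g=F+cW-W*\mu$$

that are bounded below on $\mathbb R_+$, where $c\in\mathbb R$ and $\mu$ is a positive Radon measure on $\mathbb R_+$. Such a function is càdlàg, is $O(e^{\Phi x})$ at infinity, and has the boundary values of Definition 2.2. Its jump at $x>0$ is $-W(0)\mu\{x\}$.

Take a smooth probability density $\varrho_\varepsilon$ supported in $(0,\varepsilon)$, and set

$$g_\varepsilon(x)=\int g(x+z)\varrho_\varepsilon(z)\,dz,\qquad m_\varepsilon(x)=\int\varrho_\varepsilon(y-x)\,\mu(dy).$$

Then $g_\varepsilon\to g$ everywhere, and

$$\mathcal Lg_\varepsilon=-m_\varepsilon\quad\text{on }\mathbb R_+. \tag{3.1}$$

Indeed, Laplace transforms give $\mathcal L(W*\phi)=\phi$ for $\phi\in C_c^\infty(\mathbb R)$. Since both operations are one-sided, this extends to smooth $\phi$ with support bounded below. It remains to note that $\mathcal L\tilde w_\varepsilon=-f_\varepsilon$ on $\mathbb R_+$.

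For any strategy and stopping time $T$, let $\zeta=T\wedge\tau\wedge n\wedge\inf\{t:X_t>n\}$. Itô's formula gives

$$\begin{aligned}
&g_\varepsilon(x)-\mathbb E_x\Big[e^{-q\zeta}g_\varepsilon(U_\zeta)+\int_{[0,\zeta]}e^{-qt}(dD_t-K\,dN_t)\Big]\\
&\quad=\mathbb E_x\int_0^\zeta e^{-qt}m_\varepsilon(U_t)\,dt+\mathbb E_x\int_0^\zeta e^{-qt}\big(g_\varepsilon'(U_t)-1\big)\,dD^c_t\\
&\qquad+\mathbb E_x\sum_{t\le\zeta,\ \Delta D_t>0}e^{-qt}\big[g_\varepsilon(U_t+\Delta D_t)-g_\varepsilon(U_t)-\Delta D_t+K\big].
\end{aligned} \tag{3.2}$$

The martingale term has mean zero because $U$ is bounded before $\zeta$ and $w$ is integrable against the large jumps. Identity (3.2) is always used with $\varepsilon\to0$ first and $n\to\infty$ afterwards.

**Lemma 3.1.** *Let $g\in\mathcal R$.*

(i) *$M^{g,I}$ is a supermartingale for every closed interval $I\subset\mathbb R_+$. It is a martingale if $g$ is continuous on $\mathbb R_+$ and $\mu$ vanishes on the interior of $I$.*

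(ii) *If $g$ satisfies (2.2), then $g\ge v_*$. If moreover $K=0$, then $g(0)\ge\gamma$.*

*Proof.* (i) Use (3.2) with $D=0$ and the Markov property. For the second assertion let $a=\min I$, and replace $g$ by $g+W*\mu|_{(a,\infty)}$. This leaves $M^{g,I}$ unchanged and makes $m_\varepsilon$ vanish on $I$.

(ii) Suppose first that $K=0$, that $X$ has bounded variation and that $\nu$ is infinite. Put $c'=c-\mu\{0\}$. Then

$$x\le g(x)-g(0)\le c'\,(W(x)-W(0))+O(x)\qquad(x\downarrow0).$$

Since $W'(0+)=\infty$, this forces $c'\ge0$, that is, $g(0)\ge w(0)$.

In the other cases of bounded variation, the restrictions on strategies give $U_\tau<0$. Under unbounded variation $g(0)=w(0)$. Thus $g(U_\tau)\ge w(U_\tau)$ in all cases. The function $g_\varepsilon$ inherits (2.2), so the right side of (3.2) is nonnegative, and Fatou's lemma gives $g\ge v_\pi$. Finally, in the Cramér–Lundberg case with $K=0$, $g(0)\ge v_*(0)\ge\gamma$. ∎

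The next lemma produces members of $\mathcal R$. Write $P_t\varphi(x)=e^{-qt}\mathbb E_x[\varphi(X_t)]$.

**Lemma 3.2.** *Let $\varphi$ be Borel and vanish on $(-\infty,0)$, with $0\le\varphi(x)\le Ce^{\Phi x}$ and $P_t\varphi\ge\varphi$ for all $t$. Then $\varphi=W*\mu$ almost everywhere, for a positive Radon measure $\mu$ on $\mathbb R_+$.*

*Proof.* For $\theta>\Phi$, the positive measure $t^{-1}(P_t\varphi-\varphi)\,dx$ has two-sided Laplace transform

$$t^{-1}\big(e^{t(\psi(\theta)-q)}-1\big)\widehat\varphi(\theta)\longrightarrow(\psi(\theta)-q)\widehat\varphi(\theta)\qquad(t\downarrow0).$$

By the continuity theorem, the limit is the transform of a positive measure $\mu$. Hence $\varphi=W*\mu$ almost everywhere. Since $W>0$ on $(0,\infty)$, $\mu$ has no mass on $(-\infty,0)$. ∎

## 4. The smallest stochastic supersolution

On $(0,\infty)$ one has $F'\ge qw(0)W$, $W'\ge\Phi W$ and $\inf W'>0$. Fix $c$ so large that

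$$H:=F+cW\quad\text{satisfies}\quad H'\ge2\ \text{ on }(0,\infty).$$

Let $\chi$ be smooth, constant near $-\infty$, and of slope one on $\mathbb R_+$. After adding a large constant, $\chi\ge0$, $\mathcal L\chi\le0$ and $\chi(0)>H(0)$. Minima preserve both (2.2) and the supermartingale property, so $H\wedge\chi\in\mathcal G$.

**Proposition 4.1.** *The set $\mathcal G$ has a smallest element $u$. It has the form $u=H-W*\mu$, and $u\ge v_*$.*

*Proof.* For $g\in\mathcal G$ put $\varphi_g=(H-g)^+$. The process $M^{\varphi_g,\mathbb R_+}$ is a submartingale that vanishes from time $T_{\mathbb R_+}$ on. Hence

$$\varphi_g(x)\le\mathbb E_x[e^{-qt}\varphi_g(X_t);\,t<T_{\mathbb R_+}]\le P_t\varphi_g(x).$$

By Lemma 3.2 and right-continuity, $\varphi_g$ is nondecreasing and $H\wedge g\in\mathcal R$. By Lemma 3.1, $H\wedge g\ge v_*$, and $v_*$ is bounded below on $\mathbb R_+$.

Consequently $\varphi=\sup_g\varphi_g$ is nondecreasing and satisfies the hypotheses of Lemma 3.2. Its right-continuous version is therefore some $W*\mu\ge\varphi$. The function $u=H-W*\mu$ belongs to $\mathcal R$ and lies below every member of $\mathcal G$. It satisfies (2.2), which survives infima and right limits. Lemma 3.1 now gives $u\in\mathcal G$ and $u\ge v_*$. ∎

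From now on $\mu$ is this measure, and $k(x)=u(x)-x$ for $x\ge0$.

## 5. Positive transaction costs

Let $K>0$, and put

$$S=\{x\ge0:\ k(x)=\sup\nolimits_{[0,x]}k-K\}.$$

**Lemma 5.1.** *The function $u$ is continuous on $\mathbb R_+$, the set $S$ is closed, and $\mu$ vanishes on $\mathcal C_u=(0,\infty)\setminus S$.*

*Proof.* Suppose that $0<a<b$ and that, for some $\delta>0$,

$$k(x)\ge\sup\nolimits_{[0,x]}k-K+\delta\qquad\text{for }a\le x<b. \tag{5.1}$$

Put $\mu_1=\mu|_{(a,b]}$. It is claimed that $W*\mu_1(b)=0$. If not, consider

$$g=u+W*\mu_1-\epsilon W(\cdot-a).$$

The function $e^{-\Phi x}W*\mu_1(x)$ is nondecreasing and $e^{-\Phi x}W(x-a)$ is bounded. So for small $\epsilon>0$, $g\ge u$ outside $[a,b)$ and $g\ge u-\delta$ on $[a,b)$. Thus $g\in\mathcal R$, and $u\wedge g$ satisfies (2.2) by (5.1). It follows that $u\wedge g\in\mathcal G$. But $W*\mu_1(x)\le\mu(a,x]\,W(x-a)$, so $g<u$ just to the right of $a$. This contradicts minimality.

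The claim says that $\mu(a,b)=0$ and that $u$ does not jump at $b$. A jump at $b$ would be downward, and (2.2) at $b$ would then give (5.1) for $a$ close to $b$. Hence $u$ is continuous. The assertions about $S$ and $\mathcal C_u$ follow, because (5.1) holds near every point of $(0,\infty)\setminus S$. ∎

Let $R$ be the first entrance time of $X$ into $S$. Then

$$M^{u,\mathbb R_+}\text{ stopped at }R\text{ is a martingale.} \tag{5.2}$$

To see this, stop (3.2), with $D=0$, when $X$ comes within distance $\delta$ of $S$. The right side vanishes for $\varepsilon<\delta$. Then let $\delta\downarrow0$, using quasi-left-continuity of $X$ and continuity of $u$.

For $x\in S$ define its *target* $y(x)$ as the largest maximizer of $k$ on $[0,x]$. Then $y(x)\notin S$, the map $y$ is constant on components of $S$, and

$$u(x)=u(y(x))+x-y(x)-K. \tag{5.3}$$

**Proposition 5.2.** *The multi-band strategy given by $S$ and $y$ has value $u$. Hence $u=v_*$.*

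*Proof.* By uniform continuity of $k$, the payments $x-y(x)$ are bounded away from zero on bounded sets. Since $D\le\overline X$, they do not accumulate in finite time. By (5.2) between payments and (5.3) at payments, the process

$$e^{-q(t\wedge\tau)}u(U_{t\wedge\tau})+\int_{[0,t\wedge\tau]}e^{-qs}(dD_s-K\,dN_s)$$

has constant mean $u(x)$. Finally $u(U_\tau)=w(U_\tau)$, as in the proof of Lemma 3.1. Let $t\to\infty$. ∎

The passage to $K=0$ rests on the following estimate. Put $\kappa_K=(w(0)-u(0)+K)^+$ and

$$\lambda_K(\alpha,\beta)=(\beta-\alpha)\big(q+\nu(\alpha,\infty)\big)+\kappa_K\,\nu(\alpha,\beta).$$

**Lemma 5.3.** *If $0<\alpha<a<\beta$ and $k(a)>\max_{[0,\alpha]}k$, then $\mu\le\lambda_K(\alpha,\beta)\,dx$ on $(a,\beta)$.*

*Proof.* The targets of points of $S\cap(a,\beta)$ lie in the compact set

$$\{y\in[0,\beta]:\ k(y)=\max\nolimits_{[0,y]}k\ge k(a)\}.$$

This set is at some distance $r>0$ from $S\cup[0,\alpha]$. Let $J\subset(a,\beta)$ be a compact interval of length less than $r$, and put $T=T_J$. It will be shown that

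$$u(x)-\mathbb E_x[e^{-qT}u(X_T)]\le\lambda_K(\alpha,\beta)\,\mathbb E_x\int_0^Te^{-qt}dt,\qquad x\in J. \tag{5.4}$$

By (5.2) and the strong Markov property, it suffices to consider $x\in S\cap J$. Put $s=x-y(x)$, so that $s<\beta-\alpha$. For every real $z$,

$$u(z)\ge u(z-s)+s-K-s\mathbf 1_{\{z<s\}}-\kappa_K\mathbf 1_{\{0\le z<s\}}.$$

For $z\ge s$ this is (2.2). For $z<s$ it follows from the monotonicity of $w$ and from $u\ge w(0)-\kappa_K$ on $\mathbb R_+$.

The interval $J-s$ contains $y(x)$, so it lies in $(\alpha,\infty)\setminus S$. Lemma 3.1(i) and (5.3) give $\mathbb E_x[e^{-qT}u(X_T-s)]=u(x)-s+K$. The left side of (5.4) is therefore at most

$$s\,\mathbb E_x[1-e^{-qT}]+s\,\mathbb E_x[e^{-qT};X_T<s]+\kappa_K\,\mathbb E_x[e^{-qT};0\le X_T<s].$$

Since $J\subset(s+\alpha,\beta)$, the last two events require a claim of size in $(\alpha,\infty)$ and in $(\alpha,\beta)$, respectively. The compensation formula yields (5.4).

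Now average (5.4) over the translates $(x+z,J+z)$ against $\varrho_\varepsilon(z)$. By (3.2),

$$\mathbb E_x\int_0^Te^{-qt}\big(m_\varepsilon(X_t)-\lambda_K(\alpha,\beta)\big)\,dt\le0.$$

Shrinking $J$ around $x$ gives $m_\varepsilon(x)\le\lambda_K(\alpha,\beta)$ for $a<x<\beta-\varepsilon$. Let $\varepsilon\to0$. ∎

## 6. Vanishing transaction costs

In this section $u,k,\mu$ refer to cost zero, and $u_K,k_K,\mu_K,S_K$ to cost $K>0$.

### 6.1. The value function

**Proposition 6.1.** *As $K\downarrow0$, $u_K\uparrow u$ locally uniformly on $\mathbb R_+$ and $\mu_K\to\mu$ vaguely. Moreover, $u=v_*$.*

*Proof.* Constraint (2.2) becomes stronger as $K$ decreases, so $u_K$ increases to some $\tilde u\le u$. On $\mathbb R_+$, both $\tilde u(x)-x$ and $H-\tilde u$ are nondecreasing. Thus $\tilde u$ is continuous there, and is locally Lipschitz on $(0,\infty)$. By monotone convergence it is a supersolution for cost zero, so $\tilde u=u$. Dini's theorem and Laplace transforms give the two convergence statements. By Proposition 5.2, $u_K\le v_*$, since removing the costs increases the value of a strategy. Hence $u\le v_*$. ∎

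Put $\kappa_0=(w(0)-u(0))^+$. By Lemma 3.1(ii), $\kappa_0=0$ outside the Cramér–Lundberg case. Since $k$ is nondecreasing, Lemma 5.3 gives in the limit, for $0<\alpha<\beta$,

$$\mu\le\lambda_0(\alpha,\beta)\,dx\quad\text{on }\{x\in(\alpha,\beta):k(x)>k(\alpha)\}. \tag{6.1}$$

Let $B_0$ be the support of the measure $dk$. Limits of densities are understood as essential limits.

**Lemma 6.2.**

(i) *On $(0,\infty)$, $\mu$ has a locally bounded density $m$, and $u'(x+)$ exists wherever $m(x+)$ does. Under unbounded variation, $u\in C^1(0,\infty)$.*

(ii) *Let $x>0$ and $\kappa_0\nu\{x\}=0$. If $k(\alpha)<k(x)$ for all $\alpha<x$, then $m(y)\to0$ as $y\to x$. If $x\in B_0$, then $m(x+)=0$.*

(iii) *The density $m$ vanishes almost everywhere in the interior of $B_0$.*

*Proof.* (i) Let $x_1=\sup\{x:k(x)=k(0)\}$. To the right of $x_1$, apply (6.1), taking $\alpha=x_1$ if $x_1>0$. On $(0,x_1)$ the function $u$ is affine, and $\mu$ has density $-\mathcal Lu$ by (3.1). So $\mu$ has a density that is bounded on compact subsets of $(0,\infty)$, apart from a possible atom at $x_1>0$.

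Under bounded variation, continuity of $u$ excludes this atom. In all cases, with $\xi=c\delta_0+f\,dx-\mu$,

$$u'=W'*\xi+W(0)(f-m)\quad\text{a.e. on }(0,\infty).$$

Leave the atom aside and split $\xi$ at a small positive level. The upper part has locally bounded density, so its convolution with $W'$ is continuous. Beyond that level, the convolution with the lower part is right-continuous, and is continuous under unbounded variation. In the latter case an atom at $x_1$ would give

$$u'(x_1+)=1-\mu\{x_1\}W'(0+)<1,$$

contrary to (2.2). This proves (i).

(ii) For the first assertion let $\alpha\uparrow x$ and $\beta\downarrow x$ in (6.1). At any other point $x$ of $B_0$ one has $k>k(x)$ on $(x,\infty)$, so take $\alpha=x$ and let $\beta\downarrow x$.

(iii) The first assertion of (ii) applies at all but countably many interior points of $B_0$. ∎

### 6.2. Small reserves

**Lemma 6.3.**

(i) *As $\delta\downarrow0$, $v_\pi(x)\to\gamma$ uniformly over $x\in[0,\delta]$ and strategies that keep $U\le\delta$. The same holds for conditional payoffs after a stopping time.*

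(ii) *If $\mu(0,\delta)>0$ for every $\delta>0$, then $u(0)=\gamma$, and there are arbitrarily small $\delta>0$ outside $B_0$.*

*Proof.* (i) Ruin occurs no later than $\rho_\delta=\inf\{t:\overline X_t-X_t>\delta\}$. Outside the Cramér–Lundberg case $\rho_\delta\to0$ almost surely, so $D_\tau\to0$ and $U_\tau\to0$. In the Cramér–Lundberg case, once $\delta$ is smaller than the first claim, $\tau$ is the time of that claim. Then $|D_t-pt|\le\delta$ for $t\le\tau$, and $0\le U_\tau-\Delta X_\tau\le\delta$. All these bounds depend only on $\delta$ and the increments of $X$, so dominated convergence proves both statements.

(ii) By Lemma 5.1 and vague convergence, there are points $x_K\in S_K$ with $x_K\to0$ along a sequence $K\to0$. Started at $0$, the strategy of Proposition 5.2 keeps $U\le x_K$, since $X$ has no upward jumps. By (i), $u(0)=\lim u_K(0)\le\gamma$, and Lemma 3.1(ii) gives equality. The last assertion follows from Lemma 6.2(iii). ∎

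### 6.3. The optimal multi-band strategy

Let $B\subset\mathbb R_+$ be closed and contain $0$, and put $\widetilde B=B\cup(-\infty,0)$. Call $x\in B$ a *barrier* if $B$ contains no interval $[x,x+\delta]$ with $\delta>0$.

**Lemma 6.4.** *There is a least nondecreasing right-continuous $D\ge0$ for which $U=X-D$ stays in $\widetilde B$, and it is a strategy. No interval $(U_t,U_t+\Delta D_t)$ meets the interior of $\widetilde B$, and $U_t$ is a barrier for $dD^c$-almost every $t$.*

*Proof.* On the time grid $2^{-n}\mathbb N_0$, the least solution pays at each step down to the nearest point of $\widetilde B$. These solutions are adapted and increase with $n$. They lie below every continuous-time solution, such as $\overline X$. Take their limit at dyadic times and then take right limits. Since $\widetilde B$ is closed, the result is the required $D$.

If $(U_t,U_t+\Delta D_t)$ contained an interior point $y$ of $\widetilde B$, then $D$ could be lowered to the constant $X_t-y$ on a short interval $[t,t+h)$. This is impossible. In particular, $\Delta D_t\le(X_t-D_{t-})^+$. In the Cramér–Lundberg case, holding $U$ constant between claims is feasible, so minimality gives $dD^c\le p\,dt$.

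Times after which $D$ is constant for a while form a $dD^c$-null set. Let $t$ be any other time, and suppose that $x=U_t$ is not a barrier. By minimality, there are times $s\downarrow t$ with $X_s-D_t\notin\widetilde B$. These levels tend to $x$, so they eventually lie below $x$, and $x$ is the left endpoint of a nondegenerate component of $B$. Also $U_s<X_s-D_t$, and $U$ cannot cross a level outside $\widetilde B$ upwards. Hence $U<x$ at all times after $t$. There are therefore only countably many such $t$. ∎

The set $B$ is now chosen as follows.

- (A) If $\mu(0,2b_0)=0$ for some $b_0>0$, put $B=B_0\cup[0,b_0]$.
- (B) Otherwise, put $B=B_0\cup\{0\}$.

**Proposition 6.5.** *If $\kappa_0=0$ or $\nu$ has no atoms, the multi-band strategy given by $B$ is optimal.*

*Proof.* By Lemma 6.2, at every positive $x\in B$ one has $m(x+)=0$ and $u'(x+)$ exists. Since $u'=1$ on the open set $(0,\infty)\setminus B$, it follows that $u'(x+)=1$ at every positive barrier. All but countably many boundary points of $B$ are barriers, so $k'=0$ almost everywhere outside the interior of $B$. By Lemma 6.4, no lump-sum payment changes $k(U)$.

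Apply (3.2) to $u$. In case (A) take $T=\tau$. In case (B) take $T=\inf\{t:U_t<\delta\}$ with $0<\delta\notin B$. By the preceding paragraph, the integrands and summands on the right tend to zero as $\varepsilon\to0$. Dominated convergence applies, because $m$ is bounded on the relevant range and, before $T$, payments take place away from $0$, where $u$ is locally Lipschitz. Thus

$$u(x)=\mathbb E_x\Big[e^{-qT}u(U_T)+\int_{[0,T]}e^{-qt}dD_t\Big].$$

In case (A), nothing is paid below $b_0$. So $U_\tau<0$ under bounded variation, and $u(U_\tau)=w(U_\tau)$ in all cases. This gives $u=v_\pi$.

In case (B), $U$ stays below $\delta$ after $T$. By Lemma 6.3, on $\{U_T\ge0\}$ both $u(U_T)$ and the remaining conditional payoff tend uniformly to $\gamma$ as $\delta\downarrow0$. Again $u=v_\pi$. ∎

*Proof of Theorem 2.5(i) and (iii).* Part (i) and the optimality assertion follow from Propositions 4.1, 5.2, 6.1 and 6.5. On intervals outside the bands $k$ is constant. In the interior of a band $\mu$ vanishes, by Lemmas 5.1 and 6.2(iii).

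Let $V$ denote the expectation in (2.3). Then $M^{v_*-V,[a,b]}$ is a martingale that vanishes upon a downward exit. The two-sided exit identity gives (2.3). ∎

## 7. Existence and uniqueness of regular stochastic solutions

*Proof of Theorem 2.5(ii), existence.* Let $I\subset\mathcal C_u$ be a closed interval. Then $\mu$ vanishes on its interior, by Lemma 5.1 if $K>0$ and by Lemma 6.2(iii) if $K=0$. So $u$ is a continuous stochastic solution, and it remains to check regularity for $K=0$.

At $0$, one has $u(0)=\gamma$ under unbounded variation and in case (B). In the remaining case $M^{u,[0,b_0]}$ is a martingale, and $u$ is tight at $0$.

Let $x\in\mathcal C_u$. By (3.2), $u$ is tight at $x$ if $m(y)\to0$ as $y\to x$. Under bounded variation $m(x+)=0$ suffices, since one may take $I=[x,x+\delta]$. Lemma 6.2(ii) thus settles every case except the Cramér–Lundberg one.

In that case put $\Lambda g=qg+\int[g-g(\cdot-z)]\,\nu(dz)$. By (3.1), $m=\Lambda u-pu'$, and $pu_K'=\Lambda u_K$ off $S_K$. The function $\Lambda u$ is càdlàg, and $\Lambda u_K\to\Lambda u$ locally uniformly. From $m\ge0$ and $\mathtt d_u(x)>1$ it follows that $\Lambda u(x-)>p$.

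If $\Lambda u(x)\le p$, then $0\le m\le\Lambda u-p$ gives $m(x+)=0$. Otherwise $\Lambda u_K>p$ on a fixed neighbourhood $O$ of $x$ for all small $K$. Then $k_K'>0$ on $O\setminus S_K$, so $O$ contains no target. But $k(\alpha)<k(x)$ for all $\alpha<x$, so for small $K$ any point of $S_K$ in a smaller fixed neighbourhood of $x$ has its target in $O$. Hence $S_K$ avoids that neighbourhood, and $m=0$ there. ∎

*Proof of Theorem 2.5(ii), uniqueness.* Let $g$ be a regular stochastic solution. By part (i), $g\ge u$. If $g\ne u$, then for small $\delta>0$ the function $g(z)-u(z)-\delta e^{\Phi z}$ attains a maximum $A>0$ over $\mathbb R$ at some $x\ge0$.

The process $e^{-qt+\Phi X_t}$ is a martingale. So for every compact interval $I\subset\mathbb R_+$,

$$\mathbb E_x[e^{-qT_I}g(X_{T_I})]\le u(x)+\delta e^{\Phi x}+A\,\mathbb E_x[e^{-qT_I}]=g(x)-A\,\mathbb E_x[1-e^{-qT_I}].$$

Thus $g$ is not tight at $x$.

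If $x>0$, maximality gives, for $0<y<x$,

$$g(x)-g(x-y)+K\ge y+\delta\big(e^{\Phi x}-e^{\Phi(x-y)}\big)\ge(1+\delta\Phi)\,y.$$

Hence $x\in\mathcal C_g$. Then $g$ is tight at $x$, by regularity if $K=0$ and because $\mathcal C_g$ is open if $K>0$. This is a contradiction.

If $x=0$, then $g(0)>u(0)$, so $X$ has bounded variation. For $K=0$ one has $g(0)>\gamma$, and $g$ is tight at $0$ by regularity. For $K>0$, continuity gives $(0,2r]\subset\mathcal C_g$ for some $r>0$. The submartingale property on $[\epsilon,r+\epsilon]$ reads

$$g(\epsilon)\le\mathbb E_0\big[e^{-qT_{[0,r]}}g(\epsilon+X_{T_{[0,r]}})\big].$$

Letting $\epsilon\downarrow0$ shows that $g$ is tight at $0$. Both cases are contradictions. ∎

**Remark 7.1.** Under unbounded variation the result takes a simpler form. If $K>0$, every stochastic solution $g$ is regular, since the proof of Proposition 4.1 shows that $g\wedge(F+cW)$ is continuous on $\mathbb R_+$ for all large $c$. If $K=0$, then $v_*$ is the only stochastic solution in $C^1(0,\infty)$, since for such a solution $\mathcal C_g=\{g'>1\}$ is open.

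## 8. An optimality condition for single bands

Following [2], define

$$G(y,x)=\frac{x-y-K-F(x)+F(y)}{W(x)-W(y)}\quad(K>0,\ 0\le y<x),\qquad G(x,x)=\frac{1-F'(x+)}{W'(x)}\quad(K=0),$$

with $G(0,0)$ understood as a limit. The function $F+cW$ satisfies (2.2) exactly when $c\ge\sup G$.

Let $b=(b_-,b_+)$ be a global maximizer of $G$, and put $h=F+G(b)W$. Let $v_b$ be the value of paying down to $b_-$ whenever $U\ge b_+$, which for $K=0$ means reflection at $b_+$.

**Corollary 8.1.** *One has $v_*=v_b=h$ on $[0,b_+]$, and the following are equivalent.*

(a) *$v_b=v_*$ everywhere.*

(b) *$\mathcal Lv_b\le0$ on $(b_+,\infty)$.*

(c) *The function*

$$\Xi(\theta)=(\psi(\theta)-q)\int_0^\infty e^{-\theta x}(h-v_b)(b_++x)\,dx$$

*is completely monotone on $(\Phi,\infty)$.*

For $K=0$, integration by parts identifies $\Xi$ with the function in [2, (9.3)]. For $K>0$ the formula above is used in its place.

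*Proof.* For this strategy, $g=h$ and $x\le b_+$, the right side of (3.2) tends to zero. Also $h(U_\tau)=w(U_\tau)$. The only new case is $K=b_+=0$ with bounded variation and infinite $\nu$, and there $G(b)=0$, so that $h(0)=w(0)$. Thus $v_b=h$ on $[0,b_+]$, while $v_b\le v_*\le h$ everywhere by Lemma 3.1. Beyond $b_+$ the function $v_b$ has slope one, so it satisfies (2.2). Put $\varphi=(h-v_b)(b_++\cdot)\ge0$.

If (a) holds, then (b) follows from (3.1) and the right-continuity of $\mathcal Lv_b$. If (b) holds, mollification as in (3.2) shows that $M^{v_b,[b_+,\infty)}$ is a supermartingale. Then $P_t\varphi\ge\varphi$, as in Proposition 4.1, and Lemma 3.2 gives (c). If (c) holds, Bernstein's theorem gives $\varphi=W*\mu'$ for some $\mu'\ge0$. So $v_b\in\mathcal R$, and Lemma 3.1(ii) gives (a). ∎

## 9. Examples

### 9.1. Nonuniqueness without tightness

For $K=0$, the condition in [2, Theorem 12.1] is continuity and left-differentiability at the right endpoints of $\mathcal C_g$. For any $X$ and $w$, consider $g=H\wedge\chi\in\mathcal G$ from Section 4. On $\mathbb R_+$ the graphs of $H$ and $\chi$ cross once, at some $b>0$. Then $\mathcal C_g=(0,b]$ and $g=H$ on $(-\infty,b]$, so $g$ is a stochastic solution.

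Raising $\chi$ moves $b$ through all large values, and $H$ is differentiable at almost all of them. Thus infinitely many stochastic solutions satisfy the original condition.

### 9.2. Nonuniqueness without continuity

Take the Cramér–Lundberg model with $p=q=2$ and $\nu=\delta_1$, so that

$$\mathcal Lg(x)=2g'(x)-3g(x)+g(x-1).$$

Let $w=0$ and $h(x)=\frac23e^{3(x-x_0)/2}$, with $x_0>0$ small. The convex function $h(x)-x$ has its minimum at $x_0$ and returns to the value $h(0)$ at some $b\in(x_0,1)$. Put $K=h(0)-\frac23+x_0\in(0,1)$, and define

$$g=h\ \text{ on }[0,b),\qquad g(x)=x+\tfrac23-x_0\ \text{ for }x\ge b.$$

Then (2.2) holds and $\mathcal C_g\subset(0,b)$. Moreover, $\mathcal Lg=0$ on $[0,b)$, $\mathcal Lg\le0$ beyond $b$, and the jump at $b$ is downward. So $g$ is a discontinuous stochastic solution, and it differs from $v_*$.

### 9.3. Nonexistence of an optimal strategy

Keep this model, with $K=0$ and $w(x)=4x$. Let $\ell(x)=\min(x,4x)$. Then $\mathcal L\ell(x)$ equals $x-2$ on $[0,1]$ and $1-2x$ on $[1,\infty)$. Its maximum is $-1$, attained only at $1$.

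If $T_1$ is the time of the first claim, every strategy satisfies

$$v_\pi(1)=1+\mathbb E_1\int_0^\tau e^{-2t}\mathcal L\ell(U_t)\,dt\le1-\mathbb E\int_0^{T_1}e^{-2t}dt=\tfrac23 .$$

A barrier at $b<1$ has value $1+(b-2)/3$, so $v_*(1)=\frac23$. Attaining this value would require both $U=1$ before $T_1$ and $\tau=T_1$. But a claim from level $1$ leaves the reserves at $0$, which is not ruin. Hence no strategy is optimal, and the exception in Theorem 2.5(iii) cannot be removed.
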